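\documentclass[reqno,12pt]{amsart}
\usepackage[top=1.5in,right=1.125in,left=1.125in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rho}{\mathrm{P}}
\def\p{\partial}
\def\ov{\overline}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title[Projective compactifications in indefinite signature]{Rigidity and existence of projective compactifications of Ricci--flat metrics in indefinite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension and every indefinite signature, a complete Ricci--flat manifold with an asymptotically locally Euclidean end is the flat space $\R^{p,q}$. It follows that Minkowski space and $\R^{2,2}$ are the only complete, indefinite, Ricci--flat four--manifolds with a projective compactification whose boundary has finite fundamental group. In every even dimension $n\geq 6$ we construct complete non--flat Ricci--flat metrics with a smooth projective boundary which contains spacelike, timelike and null infinity.
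\end{abstract}
\maketitle

\section{Introduction}
A boundary at infinity can be attached to a (pseudo) Riemannian manifold $(M,g)$ in more than one way, depending on which part of the geometry is asked to extend. Asking this of the light cones leads to the conformal compactification of Penrose \cite{penrose}. It took several decades to show that there are complete non--flat vacuum space--times with a smooth conformal infinity \cite{friedrich,corvino,CD}. Asking it of the unparametrised geodesics leads to the projective compactification of \v{C}ap and Gover \cite{CG}. The boundary of $\R^{p,q}$ is then a sphere, on which spacelike, timelike and null infinity fit together into one smooth hypersurface. For this reason projective infinity has been put forward as a setting for scattering theory and general relativity \cite{CG,BH,CG2}.

The basic existence question is whether a curved Ricci--flat metric can be compactified in this way. In positive signature it can: Dunajski, Gover and Waterhouse \cite{DGW} showed that the Eguchi--Hanson instanton has a projective compactification with boundary $\mathbb{RP}^3$. In indefinite signature the theory has concentrated on the geometry near a boundary point. We know of no global uniqueness theorem, and of no complete non--flat example whose boundary contains null infinity. We shall provide both.

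Our first result (Theorem \ref{thm_ALE}) is that there are no indefinite analogues of asymptotically locally Euclidean gravitational instantons. Let $\eta$ be the metric of $\R^{p,q}$ with $p,q\geq 1$, and let $|x|$ be a Euclidean norm. If a complete Ricci--flat manifold has an end on a finite cover of which
\be
\label{decay}
\p^\alpha(g-\eta)=O\big(|x|^{-\delta-|\alpha|}\big)\quad\mbox{for some $\delta>0$ and all $\alpha$},
\ee
then it is isometric to $\R^{p,q}$. There is no smallness, symmetry, causality or non--trapping assumption. We deduce that a complete indefinite Ricci--flat metric is flat as soon as one component of its projective boundary is projectively flat and has finite fundamental group (Theorem \ref{thm_main}). In dimension four the boundary is always projectively flat. Thus the projective version of Penrose's existence problem, with a spherical boundary, has only the trivial solution. Condition (\ref{decay}) is also the one imposed on the asymptotically Minkowski space--times of \cite{GW} (see also \cite{vasy}), so that this class contains no complete non--flat vacuum solution.

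Our second result (Theorem \ref{thm_ex}) is that this rigidity fails in higher dimensions if the boundary is allowed to be curved. For every $m\geq 1$ there are complete, non--flat, Ricci--flat metrics of signature $(2m+2,2)$ with a smooth projective boundary which contains spacelike, timelike and null points. This boundary is simply connected if $m\geq 2$.

In Lorentzian signature some rigidity is to be expected. A local obstruction to projective compactness sits in the $1/r$ term of the metric \cite{CG2}, and in four dimensions this is where the mass appears, which brings the positive mass theorem \cite{SY} to mind. There are also unique continuation theorems for non--radiating fields near infinity \cite{ASS,AS}. However, the mass is not an obstruction in higher dimensions (see \S\ref{sec_schw}), and in a general signature there is neither a positive mass theorem nor a well--posed Cauchy problem. We shall use instead a conservation law on null hyperplanes. It is positive in every signature but controls only one derivative, and the resulting losses are absorbed by the quadratic form of the curvature equation.

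The paper is arranged as follows. In \S\ref{sec2} we shall describe the projective boundary of a Ricci--flat metric, and give a criterion for projective compactness which is valid across null infinity. In \S\ref{sec3} we shall prove the rigidity theorems. In \S\ref{sec4} we shall construct the examples, and show that the hypothesis on the fundamental group cannot be dropped in neutral signature. Manifolds are connected and of dimension $n\geq 4$, and `complete' means geodesically complete.

\section{Projective infinity of a Ricci--flat metric}
\label{sec2}
In this section we shall relate projective compactness to the decay condition (\ref{decay}). Let $\nabla$ be the Levi--Civita connection of $g$.
\begin{defi}
A projective compactification of $(M,g)$ is a compact manifold with boundary $\ov{M}=M\cup\p M$ such that, for a defining function $T$ of $\p M$, the connection
\be
\label{connection}
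\ov{\nabla}_UV=\nabla_UV+\Upsilon(U)V+\Upsilon(V)U,\qquad \Upsilon=\frac{dT}{T},
\ee
extends smoothly to $\ov{M}$.
\end{defi}
This is a compactification of order one, which is the order relevant to Ricci--flat metrics \cite{CG,DGW}. The condition is local, and does not depend on the choice of $T$.

Let $(T,y^1,\dots,y^{n-1})$ be coordinates near a boundary point. The scattering tangent bundle $\cS\rightarrow\ov{M}$ of \cite{melrose} agrees with $TM$ over $M$, and has the local frame
\[
e_0=T^2\p_T,\qquad e_i=T\p_i,\quad\mbox{where}\quad i=1,\dots,n-1.
\]
Along $\p M$ the line spanned by $e_0$ is independent of all choices. The next Proposition is essentially contained in the tractor description of \cite{CG}. We include a direct proof.
\begin{prop}
\label{prop_boundary}
Let $\ov{M}$ be a projective compactification of a Ricci--flat manifold.
\begin{enumerate}
\item[(a)] $\nabla$ and $g$ extend to a smooth connection and a parallel non--degenerate metric on $\cS$.
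\item[(b)] The boundary is totally geodesic for $\ov{\nabla}$. The induced projective structure is flat if and only if the connection on $\cS|_{\p M}$ is flat.
\item[(c)] The set where $g(e_0,e_0)=0$ is a (possibly empty) hypersurface in $\p M$.
\item[(d)] If $n=4$ then $\p M$ is projectively flat.
\end{enumerate}
\end{prop}
We call a point of $\p M$ spacelike, timelike or null according to the type of $e_0$.
\begin{proof}
Set $\Rho=\mathrm{Ric}(\ov{\nabla})/(n-1)$, which is smooth on $\ov{M}$. As $\nabla$ is Ricci--flat,
\[
\Rho=-\nabla\Upsilon+\Upsilon\otimes\Upsilon=-T^{-1}\ov{\nabla}dT .
\]
Therefore the Christoffel symbols of $\ov{\nabla}$ satisfy $\ov{\Gamma}^0_{ab}=T\Rho_{ab}$, and $\p M$ is totally geodesic. Substituting this into (\ref{connection}) gives
\be
\label{sc_connection}
\nabla_V e_i=V^a\big(\ov{\Gamma}^j_{ai}e_j+\Rho_{ai}e_0\big),\qquad
\nabla_V e_0=-V^ie_i+TV^a\big(\ov{\Gamma}^j_{a0}e_j+\Rho_{a0}e_0\big),
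\ee
where $a=0,\dots,n-1$. Thus $\nabla$ extends to $\cS$, and $g$ extends by parallel transport. This proves (a). Along the boundary the derivative of $g(e_0,e_0)$ in the direction $\p_i$ is $-2g(e_i,e_0)$. These numbers cannot all vanish at a point where $e_0$ is null, which proves (c).

The curvature of $\nabla$ is a smooth two--form on $\ov{M}$ with values in $\mathrm{End}(\cS)$. Hence $W=T^{-2}\Rm$ is smooth as a tensor on $\cS$. Along $\p M$ it is an algebraic curvature tensor with vanishing Ricci contraction, it satisfies $W(e_0,\cdot)=0$, and $W(e_i,e_j)$ is the curvature of $\cS|_{\p M}$ evaluated on $(\p_i,\p_j)$. Let $D$ be the connection induced by $\ov{\nabla}$ on $\p M$, and identify $T\p M$ with $\cS/\langle e_0\rangle$. By (\ref{sc_connection})
\[
W(U,V)Z\equiv R^D(U,V)Z-\Rho(V,Z)U+\Rho(U,Z)V \pmod{e_0}.
\]
The right hand side is trace--free, so it is the projective Weyl tensor of $D$. As $\dim\p M\geq 3$, it vanishes if and only if $D$ is projectively flat. In this case the skew endomorphisms $W(U,V)$ have rank at most one, and so are zero. This proves (b).

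If $n=4$ and $e_0$ is not null, then $W$ is a Ricci--flat curvature tensor on the three--dimensional non--degenerate space $e_0^\perp$, and so $W=0$. Such points are dense by (c), and (d) follows.
\end{proof}

We write $f\in S^{-a}$ if $|\p^\alpha f|\leq C_\alpha\langle x\rangle^{-a-|\alpha|}$ for all $\alpha$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. We say that $f$ is {\em rapidly decreasing} if this holds for all $a$. The same terms are applied to the Cartesian components of tensors.
\begin{prop}
\label{prop_ALE}
Let $\ov{M}$ be as above, and let $\Sigma$ be a projectively flat component of $\p M$ with finite fundamental group. Then the universal cover of a collar of $\Sigma$ has coordinates $x$, which range over the complement of a compact set in $\R^n$, and in which $g-\eta\in S^{-1}$.
\end{prop}
\begin{proof}
We may replace $\Sigma$ by its universal cover, which is compact. Then $\cS|_\Sigma$ has a parallel orthonormal frame $E_a$. Define $z:\Sigma\rightarrow\R^n$ by $e_0=-z^aE_a$. By (\ref{sc_connection}) we have $e_i=\p_iz^aE_a$. Therefore $z/|z|$ is a local diffeomorphism from $\Sigma$ to $S^{n-1}$, and hence a diffeomorphism. Set $x=z/T$. Then $dx(e_0)=-z$ and $dx(e_i)=\p_iz$, so the vector fields $\p/\p x^a$ form a smooth frame of $\cS$ which agrees with $E_a$ along $\Sigma$. Thus the components of $g-\eta$ are smooth functions which vanish at $T=0$, and such functions belong to $S^{-1}$.
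\end{proof}

\subsection{Asymptotically conical metrics}
The following criterion extends the examples of metric cones in \cite{DGW} to cones whose radial vector field may become null.
\begin{prop}
\label{prop_cone}
Let $g_0$ be a metric on $(0,\epsilon)\times\Sigma$ whose Levi--Civita connection satisfies $\nabla^0X=\mathrm{Id}$, where $X=-T\p_T$. Let $g=g_0+T^2g_1$, where $g_1$ is a section of $S^2\cS^*$ which is smooth up to $T=0$. Then the connection (\ref{connection}) of $g$ extends smoothly to $T=0$.
\end{prop}
\begin{proof}
The flow of $X$ consists of homotheties. Thus $g_0(e_a,e_b)$ does not depend on $T$, and
\[
\nabla^0_XX=X,\qquad \nabla^0_X\p_i=\p_i,\qquad \nabla^0_{\p_i}\p_j=\Gamma^k_{ij}(y)\p_k+\Pi_{ij}(y)X .
\]
After the change (\ref{connection}) the only non--zero derivatives of the coordinate fields are $\Gamma^k_{ij}\p_k-T\Pi_{ij}\p_T$, which are smooth. The same formulae show that $\nabla^0_{e_a}e_b$ is $T$ times a smooth section of $\cS$. Therefore $\nabla^0(T^2g_1)$, and with it the difference tensor $\nabla-\nabla^0$, is $T^3$ times a smooth tensor on $\cS$. Evaluating the difference tensor on $\p_T=T^{-2}e_0$ and $\p_i=T^{-1}e_i$ gives at worst $T^{-1}$ times a smooth section of $\cS$, and this is a smooth vector field.
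\end{proof}

\subsection{Example: The Schwarzschild metric}
\label{sec_schw}
In Kerr--Schild form this metric is
\[
g=\eta+c\,r^{3-n}(dt+dr)^2,
\]
where $r$ is the spatial radius and $c$ is a constant. Take $g_0=\eta$ and $T=1/|x|$. If $n\geq 5$ then Proposition \ref{prop_cone} applies at all points of the boundary sphere, including the null ones, except for the two ends of the time axis. Thus any rigidity theorem has to use the boundary globally.

\section{Rigidity of asymptotically flat Ricci--flat metrics}
\label{sec3}
From now on $\eta$ is indefinite, and $\Box=\eta^{ab}\p_a\p_b$.
\begin{theo}
\label{thm_ALE}
Let $g$ be a Ricci--flat metric on $E=\{|x|>r_0\}\subset\R^n$ such that $g-\eta\in S^{-\delta}$ for some $\delta>0$.
\begin{enumerate}
\item[(a)] The metric $g$ is flat for all sufficiently large $|x|$.
\item[(b)] If there is a local isometry with finite fibres from $(E,g)$ to a complete Ricci--flat manifold $M$, then $M$ is isometric to $\R^{p,q}$.
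\end{enumerate}
\end{theo}
The only field equation that we shall need is the standard consequence
\be
\label{wave}
\nabla^a\nabla_a\Rm=\Rm*\Rm
\ee
of the Bianchi identities for a Ricci--flat metric. Here $*$ stands for a linear combination of contractions.

\subsection{Decay of the curvature}
The first step is a division argument of the kind used in Rellich--type theorems \cite{hormander}. We shall rely on the following standard description of symbols, which is obtained by a dyadic decomposition. Let $a>0$ be a non--integer. Then $f\in S^{-a}(\R^n)$ if and only if its Fourier transform $\hat f$ is locally integrable, smooth away from the origin, rapidly decreasing at infinity, and
\be
\label{fourier}
\hat f=P+\rho,\qquad |\p^\alpha\rho(\xi)|\leq C_\alpha|\xi|^{a-n-|\alpha|}\quad\mbox{for}\quad 0<|\xi|\leq 1,
\ee
where $P$ is a polynomial of degree less than $a-n$ (so $P=0$ if $a<n$).
\begin{lemma}
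\label{lem_division}
Let $a,b>0$, where $b$ is not an integer. If $f\in S^{-a}(\R^n)$ and $\Box f\in S^{-b-2}$, then $f\in S^{-b}$.
\end{lemma}
\begin{proof}
Let $Q(\xi)=\eta^{ab}\xi_a\xi_b$. Applying (\ref{fourier}) to $\Box f$ gives
\[
Q\hat f=P+\rho,\qquad \deg P<b+2-n,\qquad \p^\alpha\rho=O\big(|\xi|^{b+2-n-|\alpha|}\big).
\]
As $\hat f$ is smooth away from the origin, $P+\rho$ vanishes on the null cone $Q=0$. Comparing the orders of vanishing along a null ray shows that $P$ and $\rho$ vanish there separately. The form $Q$ is irreducible and changes sign, so $P=QP_1$ for a polynomial $P_1$.

On an annulus $dQ\neq 0$, so a smooth function which vanishes on the cone can be divided by $Q$ at the cost of one derivative. Rescaling gives $\p^\alpha(\rho/Q)=O(|\xi|^{b-n-|\alpha|})$. Therefore the locally integrable function $\hat f=P_1+\rho/Q$ satisfies (\ref{fourier}) with $b$ in place of $a$.
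\end{proof}
If $\eta$ is definite then $P$ need not be divisible by $Q$. The quotients $P/Q$ are the multipoles, one of which is the leading term of the Eguchi--Hanson metric.
\begin{lemma}
\label{lem_rapid}
Under the assumptions of Theorem \ref{thm_ALE} the curvature is rapidly decreasing, and there are coordinates $y$ near infinity in which $g-\eta$ is rapidly decreasing. If $g$ is flat near infinity, then $g=\eta$ there in these coordinates.
\end{lemma}
\begin{proof}
We have $\Rm\in S^{-2-\delta}$. Equation (\ref{wave}) expresses $\Box\Rm$ as a linear combination of $\p^2\Rm$, $\p\Rm$ and $\Rm$, with coefficients in $S^{-\delta}$, $S^{-1-\delta}$ and $S^{-2-\delta}$ respectively. Thus $\Rm\in S^{-a}$ implies $\Box\Rm\in S^{-a-2-\delta}$. After a cut--off near $|x|=r_0$, Lemma \ref{lem_division} gives $\Rm\in S^{-a-\delta/2}$. Iterating proves the first claim.

Let $X=x^a\p_a$, and let $\lambda^*$ denote the pull--back by the dilation $x\mapsto\lambda x$. The Christoffel symbols belong to $S^{-1-\delta}$. Parallel transport from infinity along the rays therefore gives an orthonormal coframe $\theta$ with $\theta-dx\in S^{-\delta}$. Its connection form satisfies $\omega\in S^{-1-\delta}$ and $\omega(X)=0$, and so
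\[
\omega=-\int_1^\infty\lambda^*(\iota_X\Omega)\,\frac{d\lambda}{\lambda},
\]
where $\Omega$ is the curvature two--form. Hence $\omega$ and $d\theta=-\omega\wedge\theta$ are rapidly decreasing. So is
\[
\chi=-\int_1^\infty\lambda^*(\iota_Xd\theta)\,\frac{d\lambda}{\lambda},
\]
and $d\chi=d\theta$. As $E$ is simply connected, $\theta-\chi=dy$ for some $y:E\rightarrow\R^n$. Since $dy-dx\in S^{-\delta}$, the map $y$ is a diffeomorphism between neighbourhoods of infinity, and it preserves the class of rapidly decreasing functions. Finally $g=\eta(dy+\chi,dy+\chi)$, and $\chi=0$ near infinity if $\Omega=0$ there.
\end{proof}

\subsection{Uniqueness on a null half--space}
Choose linear coordinates $x=(u,v,z)$ such that
\[
\eta=2\,du\,dv+\sum_{i=1}^{n-2}\epsilon_i\,dz_i^2,\qquad \epsilon_i=\pm1,
\]
and set $e=\p_u$. We shall couple (\ref{wave}) to transport equations along geodesics, as is usual in unique continuation for the Einstein equations (see e.g. \cite{IK}). Carleman estimates are replaced by interpolation, in the spirit of the uniqueness part of the Nash--Moser theorem.
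\begin{lemma}
\label{lem_half}
Let $\theta=dx+\chi$ be a coframe on $H=\{u\geq u_0\}$, where $\chi$ is rapidly decreasing and has operator norm at most $1/2$. Suppose that the metric $\eta(\theta,\theta)$ is Ricci--flat, and that
\[
\chi(e)=0,\qquad \omega(e)=0,
\]
where $\omega$ is the connection form of $\theta$. Then $\chi=0$.
\end{lemma}
\begin{proof}
Let $\Rm$ denote the components of the curvature in the coframe $\theta$. Both $\omega$ and $\Rm$ are rapidly decreasing. Contracting the structure equations with $e$ gives
\be
\label{transport}
\p_u\chi=\omega\, e,\qquad \p_u\omega=\Rm(e,\theta),
\ee
and writing (\ref{wave}) in the coframe gives $\Box\Rm=F$, where
\be
\label{quadratic}
|F|\leq C\big(|\chi|+|\p\chi|+|\omega|+|\p\omega|+|\Rm|\big)\big(|\Rm|+|\p\Rm|+|\p^2\Rm|\big).
\ee

If $f$ is rapidly decreasing on $H$, then for all $\alpha$, $N$ and $\varepsilon\in(0,1)$ there is a constant $C$ such that
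\be
\label{interp}
|\p^\alpha f(x)|\leq C\langle x\rangle^{-N}\Big(\sup_{u\geq u(x)}|f|\Big)^{1-\varepsilon},\qquad
|f(x)|\leq C\langle x\rangle^{-N}\|f\|^{1-\varepsilon}_{L^2(u=u(x))}.
\ee
The first estimate is the inequality $\|f\|_{C^k}\leq C\|f\|_{C^0}^{1-\varepsilon}\|f\|_{C^K}^{\varepsilon}$, with $K$ large, on a unit cube in $\{u\geq u(x)\}$ which contains $x$. The second follows in the same way from the Gagliardo--Nirenberg inequality on a unit cube in the hyperplane.

Set $A(s)=\sup_{u\geq s}|\Rm|$. Integrate the equations (\ref{transport}) from $u=\infty$, first for $\omega$ and then for $\chi$, and use (\ref{interp}) at each stage. As $\varepsilon$ is arbitrary, we find that for all $N$ and $\varepsilon$ the quantities $\chi$, $\omega$, $\Rm$ and their first two derivatives are bounded by
\be
\label{all_small}
C\langle x\rangle^{-N}A(u)^{1-\varepsilon}.
\ee

Now let $\phi$ be a component of $\Rm$, so that $2\p_u\p_v\phi+\sum\epsilon_i\p_{z_i}^2\phi=F_\phi$. Multiply by $\p_v\phi$ and integrate over a hyperplane $u=\mbox{const}$. The terms involving the signs $\epsilon_i$ integrate to zero, and
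\[
\frac{d}{du}\int(\p_v\phi)^2\,dv\,dz=\int F_\phi\,\p_v\phi\,dv\,dz .
\]
By (\ref{quadratic}) and (\ref{all_small}) this gives
\[
\|\p_v\phi\|^2_{L^2(u=s)}\leq C\mathcal{J}(s),\quad\mbox{where}\quad
\mathcal{J}(s)=\int_s^\infty\langle u\rangle^{-2}A(u)^{3(1-\varepsilon)}du .
\]
Apply the second estimate in (\ref{interp}) to $\p_v\phi$, and integrate in $v$. As $\mathcal{J}$ is non--increasing, the result is $A\leq C\mathcal{J}^{(1-\varepsilon)/2}$. Choose $\varepsilon=1/6$. Since $\mathcal{J}$ is bounded,
\[
0\leq-\mathcal{J}'(s)\leq C\langle s\rangle^{-2}\mathcal{J}(s)^{25/24}\leq C'\langle s\rangle^{-2}\mathcal{J}(s).
\]
The function $\langle s\rangle^{-2}$ is integrable and $\mathcal{J}(s)\rightarrow0$ as $s\rightarrow\infty$, so Gronwall's inequality gives $\mathcal{J}=0$. Thus $A=0$, and $\chi=0$ by (\ref{all_small}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ALE}]
By Lemma \ref{lem_rapid} we may assume that $g-\eta$, and hence the Christoffel symbols $\Gamma$, are rapidly decreasing.

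We first construct the gauge required by Lemma \ref{lem_half}. Fix $u_0$, and consider points $x$ with $u(x)\geq u_0$ and $|x|$ large. Then $|x+se|\geq c(|x|+s)$ for all $s\geq0$, where $c>0$. The curve $\gamma_x(s)=x+se+\zeta(s)$ is a geodesic with $\zeta,\dot\zeta\rightarrow0$ if and only if
\[
\zeta(s)=-\int_s^\infty(t-s)\,\Gamma\big(x+te+\zeta(t)\big)\big(e+\dot\zeta(t),e+\dot\zeta(t)\big)\,dt .
\]
For large $|x|$ the right hand side is a contraction of the unit ball in $C^1[0,\infty)$. Thus there is a unique solution, and it depends smoothly on $x$. Differentiating the equation with respect to $x$ shows, by induction on the order, that $\zeta(0)$ is a rapidly decreasing function of $x$. Set $\Psi(x)=\gamma_x(0)$. By uniqueness $\Psi(x+se)=\gamma_x(s)$.

Along each $\gamma_x$ take the parallel coframe which tends to $dx$ at infinity. It is orthonormal, and differs from $dx$ by a rapidly decreasing term. Let $\theta=dx+\chi$ and $\omega$ be the pull--backs by $\Psi$ of this coframe and of the connection. Then $\chi$ is rapidly decreasing. We have $\omega(e)=0$ because the coframe is parallel along $\gamma_x$, and $\chi(e)=0$ because $\dot\gamma_x$ is parallel and tends to $e$.

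(a) If $u_1$ is large then $\Psi$ is defined on $\{u\geq u_1\}$, it is $C^1$--close to the identity, and $|\chi|\leq1/2$. By Lemma \ref{lem_half} the metric is flat on the image, which contains $\{u\geq u_1+1\}$. Any null covector can play the role of $du$. Using the elements of a basis of null covectors and their negatives, we cover the complement of a compact set by such half--spaces.

(b) Compose $\Psi$ with the local isometry to $M$. As $M$ is complete, the geodesics and the parallel coframes along them extend to all values of $s$. This defines a smooth map $\Psi:\R^n\rightarrow M$, and smooth forms $\theta=dx+\chi$ and $\omega$ on $\R^n$, such that
\[
\Psi^*g=\eta(\theta,\theta),\qquad \chi(e)=0,\qquad\omega(e)=0 .
\]
We do not yet know that $\theta$ is a coframe. However $\chi$ is rapidly decreasing on every half--space $\{u\geq u_0\}$, because the construction above applies there outside a compact set.

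Let $u_*$ be the infimum of those $s$ for which $\chi=0$ on $\{u\geq s\}$. By the proof of (a), $u_*<\infty$. If $u_*$ were finite, then we would have $|\chi|\leq1/2$ on $\{u\geq u_*-\epsilon\}$ for some $\epsilon>0$. On this half--space $\Psi$ would be a local diffeomorphism, and Lemma \ref{lem_half} would give $\chi=0$, which is a contradiction. Therefore $\Psi^*g=\eta$ everywhere. A local isometry from a complete manifold is a covering \cite[Chapter 7]{oneill}, so $M=\R^{p,q}/\Lambda$ for a group $\Lambda$ of isometries which acts freely and properly discontinuously.

By Lemma \ref{lem_rapid} a neighbourhood of infinity in $E$ is isometric to the exterior of a ball in $\R^{p,q}$. This set is simply connected, so its map to $M$ lifts to the restriction of an isometry of $\R^{p,q}$. The fibres of this map are finite. Hence each orbit of $\Lambda$ has finitely many points outside some ball, and so is finite. A finite group of affine maps has a fixed point, and therefore $\Lambda$ is trivial.
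\end{proof}
The gain of decay under differentiation in (\ref{decay}) is essential. The complete vacuum space--times of Christodoulou and Klainerman \cite{CK} tend to Minkowski space in all directions, but their radiation fields violate (\ref{decay}) along the light cone.

\subsection{The main theorem}
\begin{theo}
\label{thm_main}
Let $(M,g)$ be a Ricci--flat manifold of indefinite signature $(p,q)$ with a projective compactification, and let $\Sigma$ be a component of $\p M$ with finite fundamental group. If $n\geq5$, assume that $\Sigma$ is projectively flat. Then $g$ is flat near $\Sigma$. If $g$ is complete, then $(M,g)$ is isometric to $\R^{p,q}$.
\end{theo}
\begin{proof}
By Proposition \ref{prop_boundary}(d) the component $\Sigma$ is projectively flat for every $n\geq4$. Proposition \ref{prop_ALE} provides a finite cover of a collar of $\Sigma$ to which Theorem \ref{thm_ALE} applies, with $\delta=1$.
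\end{proof}
\begin{coro}
Let $(M,g)$ be a complete, non--flat, Ricci--flat four--manifold with a projective compactification. If some component of $\p M$ has finite fundamental group, then $g$ is definite. In particular Minkowski space is the only complete vacuum space--time on $\R^4$ which has a projective compactification.
\end{coro}
For the last statement note that $\R^4$ is simply connected at infinity, so that $\p M$ is simply connected.

\section{Example: A class of complete pseudo--K\"ahler metrics}
\label{sec4}
In this section we shall show that the flatness of the boundary is essential in Theorem \ref{thm_main}.
\begin{theo}
\label{thm_ex}
Let $m\geq1$, let $N$ be sufficiently large, and let $B\subset\CP^{m+1}$ be a smooth hypersurface of degree $N+m+2$. The total space $M$ of
\[
\mathcal{O}(-1)\oplus\mathcal{O}(N+1)\longrightarrow B
\]
carries a complete, non--flat, Ricci--flat pseudo--K\"ahler metric of signature $(2m+2,2)$ which admits a projective compactification. The boundary is an $S^3$--bundle over $B$, and contains spacelike, timelike and null points. It is simply connected if $m\geq2$.
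\end{theo}
The local form of these metrics is that of Apostolov, Calderbank and Gauduchon \cite{ACG} for K\"ahler metrics with a Hamiltonian two--form, and its indefinite version is in \cite{BMR}. In positive signature it leads to resolutions of Ricci--flat K\"ahler cones \cite{MS}. We shall let both of the eigenvalues $\xi_1,\xi_2$ range over unbounded intervals, and use the same polynomial for both. This is what makes null infinity smooth.

\subsection{The local construction}
Let $(B,g_B,\omega_B)$ be a K\"ahler manifold of complex dimension $m$ with Ricci form $\rho_B$. Let $\theta_1,\theta_2$ be connection forms on the unit circle bundles of Hermitian line bundles $L_1,L_2$, with $d\theta_i=\kappa_i\omega_B$. Thus $2\pi c_1(L_i)=-\kappa_i[\omega_B]$. Let $G_{ij}dx_idx_j$ be a metric on a domain in $\R^2$, with inverse $H_{ij}$, and suppose that $G_{ij}dx_j=d\varphi_i$ for some functions $\varphi_i$. Let $\mu=\mbox{const}+\kappa_1x_1+\kappa_2x_2$ be positive. Then
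\be
\label{ansatz}
g=G_{ij}dx_idx_j+H_{ij}\theta_i\theta_j+\mu g_B,\qquad \omega_g=dx_i\wedge\theta_i+\mu\,\omega_B
\ee
is pseudo--K\"ahler, and its Ricci form is
\be
\label{ricci}
\rho_B-\tfrac12dd^c\log|\mu^m\det H|,\quad\mbox{where}\quad dd^c\varphi_i=\kappa_i\omega_B .
\ee
To see this, write locally $\omega_B=dd^cK$ and $\theta_i=d\psi_i+\kappa_id^cK$. The functions $\varphi_i-\kappa_iK+\sqrt{-1}\,\psi_i$, together with holomorphic coordinates on $B$, define a complex structure $J$ compatible with $g$ and with the closed form $\omega_g$. In these coordinates the determinant of the Hermitian metric is a constant multiple of $\mu^m\det H\det g_B$.

Let $\beta<0$ be small, and define
\[
F(t)=\frac{t^{m+2}}{m+2}-\frac{t^{m+1}}{m+1}-c,\qquad \Theta(t)=\frac{F(t)}{t^m},
\]
where $c$ is chosen so that $F(\beta)=0$. As $F'=t^m(t-1)$ and $F(1)<0$, there is a unique root $\alpha>1$. The roots $\alpha$ and $\beta$ are simple, all other real roots lie between them, and $\Theta>0$ outside $[\beta,\alpha]$. Set $t_1=\alpha$ and $t_2=\beta$, so that $\Theta'(t_i)=t_i-1$. For $\xi_2\leq\beta$ and $\xi_1\geq\alpha$ define
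\[
P(t)=(t-\xi_1)(t-\xi_2),\qquad x_i=-\frac{2P(t_i)}{t_i-1},\qquad \mu=-P(0).
\]
The map $(\xi_1,\xi_2)\mapsto(x_1,x_2)$ is a diffeomorphism onto the quadrant $x_1\geq0\geq x_2$. The identity
\be
\label{lagrange}
P(t)=(t-\alpha)(t-\beta)+\frac{t-\beta}{\alpha-\beta}P(\alpha)+\frac{\alpha-t}{\alpha-\beta}P(\beta)
\ee
gives $\mu=-\alpha\beta+\kappa_1x_1+\kappa_2x_2$, where
\[
\kappa_1=-\frac{\beta(\alpha-1)}{2(\alpha-\beta)}>0,\qquad
\kappa_2=\frac{\alpha(\beta-1)}{2(\alpha-\beta)}<0,\qquad \kappa_1+\kappa_2=-\frac12 .
\]
As $\beta\rightarrow0$ we have $\kappa_1\rightarrow0$. Thus for every large $N$ we can choose $\beta$ so that $\kappa_1=1/(2N)$.

The hypersurface $B$ of Theorem \ref{thm_ex} has canonical bundle $\mathcal{O}(N)$. By the Aubin--Yau theorem \cite{yau} it has a K\"ahler metric with $\rho_B=-\frac12\omega_B$, and then $[\omega_B]=4\pi Nc_1(\mathcal{O}(1))$. The values of $\kappa_i$ above correspond to $L_1=\mathcal{O}(-1)$ and $L_2=\mathcal{O}(N+1)$. In the interior of the quadrant we take
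\be
\label{G}
G_{ij}dx_idx_j=(\xi_1-\xi_2)\Big(\frac{d\xi_1^2}{\Theta(\xi_1)}-\frac{d\xi_2^2}{\Theta(\xi_2)}\Big).
\ee

For an affine function $k(t)$ set $\varphi_k=\sum_j\int^{\xi_j}k(t)\,dt/\Theta(t)$. Using $dx_i=x_i\sum_jd\xi_j/(\xi_j-t_i)$ and Lagrange interpolation, we find that the inner product for (\ref{G}) satisfies
\[
\langle d\varphi_k,dx_i\rangle=x_i\sum_j\frac{k(\xi_j)}{(\xi_j-t_i)P'(\xi_j)}=\frac{2k(t_i)}{t_i-1}.
\]
Choose $k_1,k_2$ so that $2k_i(t_j)=(t_j-1)\delta_{ij}$. Then $\varphi_i=\varphi_{k_i}$ satisfies $d\varphi_i=G_{ij}dx_j$, and $2(k_1+k_2)=t-1$. Moreover $\det H$ is a constant multiple of $\Theta(\xi_1)\Theta(\xi_2)$. Therefore, up to additive constants,
\[
\log|\mu^m\det H|=\log|F(\xi_1)F(\xi_2)|=\varphi_{t-1}=2(\varphi_1+\varphi_2).
\]
By (\ref{ricci}) the Ricci form is $\rho_B-(\kappa_1+\kappa_2)\omega_B=0$. Thus (\ref{ansatz}) is Ricci--flat, and has signature $(2m+2,2)$.

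\subsection{Proof of Theorem \ref{thm_ex}}
We shall first extend the metric to $M$, then attach the boundary, and finally examine the geodesics.

\subsubsection{Regularity}
Let $w_i$ be the fibre variable of $L_i$, and set $2x_1=|w_1|^2$ and $2x_2=-|w_2|^2$. This defines $g$ on the subset $w_1w_2\neq0$ of $M$. The residue theorem gives
\be
\label{H}
H_{ij}=x_ix_j\sum_l\frac{\Theta(\xi_l)}{(\xi_l-t_i)(\xi_l-t_j)P'(\xi_l)}=2x_i\delta_{ij}-x_ix_jR_{ij}
\ee
(with no summation over $i,j$), where
\[
R_{ij}=\operatorname*{Res}_{t=0}\frac{\Theta(t)}{(t-t_i)(t-t_j)P(t)} .
\]
We have $P(t)=-\mu(1+\sigma t/\mu-t^2/\mu)$, where $\sigma=\xi_1+\xi_2$ is an affine function of $x_1,x_2$. Hence $\mu R_{ij}$ is a polynomial in $\sigma/\mu$ and $1/\mu$. Set $\Delta=\mathrm{diag}(2x_1,2x_2)$. Then $G=\Delta^{-1}+S$, where $S=\frac14R\,(1-\frac14\Delta R)^{-1}$, and
\be
\label{global}
g=|Dw_1|^2-|Dw_2|^2+\sum_{i,j}\Big(S_{ij}\,dx_idx_j-R_{ij}\,(x_i\theta_i)(x_j\theta_j)\Big)+\mu g_B .
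\ee
Here $Dw_i$ is the covariant differential of $w_i$, and the one--forms $dx_i$ and $x_i\theta_i$ are smooth on $M$. To control $S$, note that
\be
\label{det}
\det\big(1-\tfrac14\Delta R\big)=\frac{\det H}{4x_1x_2}=\mbox{const}\cdot\prod_\gamma\frac{P(\gamma)}{\mu},
\ee
where the constant is non--zero, and $\gamma$ runs over the $m$ roots of $F$ other than $\alpha$ and $\beta$. Each factor is bounded away from zero on the closed quadrant. For real $\gamma\in(\beta,\alpha)$ this follows from (\ref{lagrange}), in which all three terms have the same sign. For non--real $\gamma$ the factor does not vanish because $P$ has real roots, and its limits at infinity are of the form $-(1+\gamma s)$ with $s$ real.

Thus $g$ is smooth on $M$, and so is $\omega_g$. As $\det G\det H=1$, the volume form of $g$ is $\mu^m$ times the standard volume form of the Hermitian bundle, and so $g$ is non--degenerate. The zero section is fixed by the isometric torus action, and is therefore totally geodesic. Its metric $-\alpha\beta\, g_B$ is not flat, so neither is $g$.

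\subsubsection{The boundary}
Compactify the fibres radially, with $T=(|w_1|^2+|w_2|^2)^{-1/2}$. The boundary is the unit sphere bundle. If $m\geq2$ then $B$, and hence $\p M$, is simply connected by the Lefschetz theorem.

The functions $T^2\mu$, $\mu R_{ij}$ and $\mu S_{ij}$ are smooth functions of $T^2$ and of the point of the sphere bundle, and $T^2\mu$ is positive at $T=0$. For $S$ we have used the lower bound on (\ref{det}). Hence (\ref{global}) takes the form $g=g_0+T^2g_1$, where $g_0$ is homogeneous of degree two under the dilations of the fibres, and $g_1$ is a smooth section of $S^2\cS^*$. The formula for the volume form shows that $g_0$ is non--degenerate.

The dilations are generated by $X=-T\p_T=2\sum x_i\p_{x_i}$. The one--form $g(X,\cdot)=2\sum x_id\varphi_i$ is closed because $G$ is symmetric. Passing to the limit under dilations shows that $g_0(X,\cdot)$ is closed. Together with $\mathcal{L}_Xg_0=2g_0$ this gives $\nabla^0X=\mathrm{Id}$. By Proposition \ref{prop_cone} we have obtained a projective compactification.

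If $w_2=0$ then $g(X,X)=4x_1^2/H_{11}$, and (\ref{H}) gives $0<H_{11}\leq Cx_1$. Therefore $g_0(X,X)>0$ there. In the same way $g_0(X,X)<0$ if $w_1=0$. As $e_0=-TX$, the connected boundary contains spacelike and timelike points, and hence also null points.

\subsubsection{Completeness}
Where $w_1w_2\neq0$ the vertical space is the orthogonal sum of the positive plane $\Pi_1$ and the negative plane $\Pi_2$, where $\Pi_j$ is spanned by $\nabla\xi_j$ and $J\nabla\xi_j$. The function $\xi_1-\alpha$ is a smooth positive multiple of $|w_1|^2$. It follows that $\Pi_1$ extends continuously to $M$, and is tangent to the fibre of $L_1$ where $w_1=0$. Reversing the sign of $g$ on $\Pi_2$ therefore defines a continuous Riemannian metric $g_+$ on $M$.

Write a covector as $\sum\pi_jd\xi_j+\sum b_i\theta_i+\pi_B$, with $\pi_B$ horizontal, and set
\[
\mathcal{C}=|\pi_B|_{g_B}^2,\qquad b(t)=b_1k_1(t)+b_2k_2(t),\qquad
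\mathcal{E}_j=\Theta(\xi_j)\pi_j^2+\frac{b(\xi_j)^2}{\Theta(\xi_j)}\geq0 .
\]
Its squared norm for $g_+$ is $(\mathcal{E}_1+\mathcal{E}_2)/(\xi_1-\xi_2)+\mathcal{C}/\mu$, and its squared norm for $g$ is
\[
\mathcal{H}=\frac{\mathcal{E}_1-\mathcal{E}_2}{\xi_1-\xi_2}+\frac{\mathcal{C}}{\mu}
=\frac{(\mathcal{E}_1+\mathcal{C}/\xi_1)-(\mathcal{E}_2+\mathcal{C}/\xi_2)}{\xi_1-\xi_2}.
\]
The functions $b_1,b_2,\mathcal{C}$ Poisson commute with each other and with $\xi_j,\pi_j$. Thus $\mathcal{H}$ is of Liouville type, and the function
\[
\mathcal{I}=\mathcal{E}_1+\mathcal{C}/\xi_1-\xi_1\mathcal{H}=\mathcal{E}_2+\mathcal{C}/\xi_2-\xi_2\mathcal{H}
\]
is constant along the geodesics which avoid $w_1w_2=0$. These include all geodesics with $b_1b_2\neq0$, which are dense. As $\mathcal{I}$ is continuous on $T^*M$, it is constant along every geodesic.

It follows that $\mathcal{E}_j\leq\mbox{const}\cdot|\xi_j|$ along any geodesic. Since $|\xi_j|\leq\xi_1-\xi_2$, the speed measured by $g_+$ is bounded. Moreover
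\[
|d\xi_j|^2_{g_+}=\frac{\Theta(\xi_j)}{\xi_1-\xi_2}\leq\mbox{const}\cdot|\xi_j| ,
\]
so the $\xi_j$ grow at most quadratically in the affine parameter. The function $\xi_1-\xi_2$ is proper on $M$. Therefore on a bounded interval the geodesic and its velocity remain in a compact subset of $TM$, and $g$ is complete. \qed

\subsection{Four--dimensional metrics}
The ansatz (\ref{ansatz}) with one circle, and with $m=1$ and $\rho_B=\omega_B=d\theta$, gives the Ricci--flat metric
\[
g=\frac{dx^2}{H}+H\theta^2+(1+x)g_B,\qquad H=2x-\frac{x^2}{1+x},\qquad x\geq0,
\]
on $T^*B$. If $B$ is the round sphere then this is the Eguchi--Hanson metric. We can also take $B$ to be a closed hyperbolic surface, with $g_B$ equal to {\em minus} its metric, and then $g$ has neutral signature.

This metric is of the form (\ref{global}), with one fibre variable, $R=1/(1+x)$ and $S=1/(4+2x)$. As before it is smooth, non--flat and projectively compact. It is complete, as the conservation of the energy and of $|\pi_B|^2$ bounds the horizontal and the vertical parts of the velocity separately. Its boundary is the unit cotangent bundle of $B$, which is projectively flat and has infinite fundamental group. Thus the topological hypothesis of Theorem \ref{thm_main} is needed in neutral signature.

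Our results do not decide whether there are complete non--flat Lorentzian examples whose boundary is curved (which requires $n\geq5$), or has infinite fundamental group.

\end{document}
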